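\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\renewcommand\P{\mathbb{P}}
\newcommand\sO{\mathcal{O}}
\newcommand\sL{\mathcal{L}}
\newcommand\fm{\mathfrak{m}}
\newcommand\ol{\overline}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Text}[equation]{}
\newtheorem*{Example*}{Example}

\begin{document}

\title{Sums of squares on real curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scheiderer and Plaumann have determined the real affine curves on
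which all non-negative polynomial functions are sums of squares. We
give a short proof of their classification that treats irreducible and
reducible curves together. Beyond basic facts on algebraic curves, it
uses only Schm\"udgen's theorem on strictly positive polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be an affine curve over $\R$, possibly singular or
reducible. A sum of squares (\emph{sos}) in the coordinate ring
$\R[C]$ is non-negative (\emph{psd}) on $C(\R)$. For which curves is
the converse true, so that \emph{psd$=$sos} in $\R[C]$? Scheiderer
answered this for irreducible curves in \cite{S1} and \cite{S3}.
Building on his work, Plaumann obtained the general answer
(\cite{P}, Thm.~3.15):

\begin{Thm*}
For an affine curve $C$ over $\R$, denote by $C'$ the union of those
irreducible components on which every bounded polynomial function lies
in $\R$. The following conditions together are necessary and
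sufficient for psd$=$sos in $\R[C]$:
\begin{enumerate}
\item Every real singular point of $C$ is an ordinary multiple point
with independent tangents.
\item A real component of $C$ meets the other components in real
points only.
\item Every component of $C'$ is non-singular and rational, that is,
isomorphic to an open subset of $\A^1_\R$.
\item $C'$ has no loops.
\end{enumerate}
\end{Thm*}

A component is \emph{real} if it has infinitely many real points. A
\emph{loop} consists of $k\ge2$ distinct components $C_1,\dots,C_k$
and $k$ distinct points $P_j\in C_j\cap C_{j+1}$, with indices modulo
$k$. Two degenerate examples explain why our wording of (2) and (4)
differs slightly from that of \cite{P}. In both, psd$=$sos holds.

\begin{enumerate}
\item[(a)] On the curve $\{(x^2+1)(y^2+1)=0\}$, the function $-1$, and
hence every function, is a sum of squares, although the components
meet in non-real points. In \cite{P}, \emph{all} intersection points
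are required to be real. Given (1), this is equivalent to (2) once the
connected components without real points have been discarded.
\item[(b)] In \cite{P}, loops are defined by a graph in which two
components are joined by one edge for each common point. For the three
coordinate axes in $\A^3$ this graph is a triangle, which must not
count as a loop. The definitions agree if no point lies on three
components, and ours is always equivalent to the ordering property
used in \cite{P}, Lemma~3.10; see \ref{Loops}.
\end{enumerate}

The only earlier proof of the full theorem that I know is
Plaumann's. It starts from three theorems of Scheiderer, concerning
real singularities, virtually compact curves, and irreducible curves
with only real points at infinity (\cite{S3}, Cor.~4.22, Cor.~4.15 and
Thm.~4.17). Behind these stand the theory of sums of squares in local
rings, an archimedean local-global principle, and arguments with real
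Jacobians. Plaumann then adds polynomial partitions of unity, a
recursive interpolation of sums of squares, and a separate
counterexample for loops.

The proof below assumes none of these results, not even the
irreducible case. Three short arguments take their place.
\begin{itemize}
\item Writing a function as a sum of squares halves its order of
vanishing. Repeated halving, starting in the conductor, gives (1).
\item A divisor that is minimal subject to $H^1=0$ shows that the
projective closure $X$ of $C'$ has $H^1(X,\sO_X)=0$. This gives (3)
and (4) at once.
\item For sufficiency, we approximate a psd function at finitely many
points by a sum of two squares and remove the error by one explicit
identity. This deals with zeros, poles and gluing conditions in the
same step.
\end{itemize}

Several ideas are borrowed. That a psd function should be tested in
the completed local rings at its zeros is Scheiderer's principle
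(\cite{S2}, \cite{S3}), and Lemma~\ref{Identity} is an explicit
variant of a lemma of Kuhlmann, Marshall and Schwartz (\cite{KMS},
Lemma~2.1). The proof of (2) and the rotation in Lemma~\ref{Forest}
are adapted from \cite{P}, Prop.~3.4 and Prop.~2.2. The perturbation
in Prop.~\ref{Genus} goes back to Hilbert \cite{H} and was extended to
projective varieties by Blekherman, Smith and Velasco \cite{BSmV}.
That proposition is close to the theorem of Blekherman, Sinn and
Velasco \cite{BSiV} that all psd quadratic forms on a totally real
reduced projective scheme are sums of squares only if the scheme is
$2$-regular. Our subtraction of points corresponds to their
projections from real points, but we do not use their result.

Section~\ref{Sec:Prelim} recalls standard facts.
Section~\ref{Sec:Obstr} contains the obstructions to psd$=$sos. In
section~\ref{Sec:Constr} we construct sums of squares and complete the
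proof of the theorem.

\section{Preliminaries}\label{Sec:Prelim}

\begin{Text}\label{Basic}
A \emph{curve} is a reduced separated $\R$-scheme of finite type and
pure dimension one. Components are irreducible components, and a
\emph{subcurve} is a union of components. Two subcurves $Y,Z$ without
a common component give an exact sequence
\begin{equation}\label{MV}
0\to\sO_{Y\cup Z}\to\sO_Y\oplus\sO_Z\to\sO_{Y\cap Z}\to0,
\end{equation}
where $Y\cap Z$ is the scheme-theoretic intersection.

Points are closed points, and those with residue field $\R$ are
\emph{real}. At a non-real point $P$, the completed local ring
$\wh\sO_P$ contains $i=\sqrt{-1}$ by Hensel's lemma. So each of its
elements is a sum of two squares:
$f=\bigl(\frac{f+1}2\bigr)^2+\bigl(i\frac{f-1}2\bigr)^2$.
\end{Text}

\begin{Text}
The \emph{branches} of a curve $C$ at a real point $P$ are the points
of the normalisation above $P$. Along a real branch, a choice of local
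parameter $t$ expands rational functions into convergent series in
$\R((t))$. Each real branch parametrises an arc of $C(\R)$, so it
belongs to a real component. These arcs, together with $P$, form a
neighbourhood of $P$ in $C(\R)$. Squares have positive leading
coefficients, so the order $v$ along a real branch, with values in
$\Z\cup\{\infty\}$, satisfies
\begin{equation}\label{Order}
v\Bigl(\sum_j g_j^2\Bigr)=2\min_j v(g_j).
\end{equation}
\end{Text}

\begin{Text}\label{Glue}
A real point $P$ is an \emph{ordinary multiple point with independent
tangents}, or \emph{ordinary} for short, if $\wh\sO_P$ is isomorphic
for some $n\ge1$ to $\R[[x_1,\dots,x_n]]/(x_ix_j\mid i<j)$, that is,
to
\[
\Lambda_n=\bigl\{(g_1,\dots,g_n)\in\R[[t]]^n \bigm|
g_1(0)=\dots=g_n(0)\bigr\}.
\]
Non-singular real points are the case $n=1$. As normalisation commutes
with completion, the $g_i$ are the expansions along the branches at
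$P$, and all these branches are real. Passing to a subcurve through
$P$ omits some of them, so $P$ stays ordinary. For $Y,Z$ as in
\eqref{MV}, each $x_i$ vanishes on $Y$ or on $Z$, so $Y\cap Z$ is
reduced at $P$. Hence, \emph{if all points of $Y\cap Z$ are ordinary,
then functions on $Y$ and $Z$ with equal values at these points glue
to a function on $Y\cup Z$.}
\end{Text}

\begin{Text}\label{Infinity}
An affine curve $Y$ is open and dense in a projective curve $\ol Y$
that is non-singular at the points of $\ol Y\setminus Y$, the
\emph{points at infinity}. Every component contains such a point.
Recall that a divisor of positive degree on each component is ample.
So if every component has a non-real point at infinity, then removing
all non-real points at infinity from $\ol Y$ leaves an affine curve
$\wt Y\supset Y$. The set $\wt Y(\R)=\ol Y(\R)$ is compact, so all
elements of $\R[\wt Y]\subset\R[Y]$ are bounded. If instead $Y$ is
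irreducible with only real points at infinity, then a bounded function
has no pole on $\ol Y$ and lies in $\R$.

Thus $C'$ consists of the components of $C$ whose points at infinity
are all real. In particular, these components are real.
\end{Text}

\begin{Text}\label{Loops}
A curve has no loops if and only if its components can be ordered so
that each meets the union of its predecessors in at most one point.
Indeed, the last component of a loop would violate this. Conversely,
loops are the cycles of the bipartite incidence graph of components
and intersection points. If this graph is a forest, root each tree at
a component and order the components by distance from their roots. A
component can then meet its predecessors only in its parent.
\end{Text}

The one result from real algebra that we need is the following. The
set $V(\R)$ is allowed to be empty.

\begin{Thm}[Schm\"udgen \cite{Sm}]\label{Schm}
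If $V$ is an affine $\R$-variety and $V(\R)$ is compact, then every
$f\in\R[V]$ with $f>0$ on $V(\R)$ is a sum of squares in $\R[V]$.
\end{Thm}

\section{Sums of squares on curves: Obstructions}\label{Sec:Obstr}

Throughout this section, $C$ is an affine curve such that psd$=$sos in
$A=\R[C]$.

\begin{Prop}\label{RealPoints}
Every real point $P$ of $C$ is ordinary.
\end{Prop}

\begin{proof}
Let $\fm\subset A$ be the ideal of $P$, and let $v_1,\dots,v_n$
($n\ge0$) be the orders along the real branches at $P$. For $k\ge1$
put
\[
J_k=\{f\in\fm\mid v_i(f)\ge k\text{ for all }i\}\supset\fm^k,
\]
and let $\ell_k\colon J_k\to\R^n$ list the coefficients of $t^k$ along
these branches. For large $k$ the map $\ell_k$ is surjective. This
follows from the Chinese remainder theorem in the normalisation of
$A$, since the conductor is an ideal of finite codimension in that
ring and is contained in $A$. We claim:
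\[
\text{If $\ell_{2k}$ is surjective, then $J_{2k}\subset J_k^2$ and
$\ell_k$ is surjective.}
\]

Let $q\in\fm^2$ be the squared distance from $P$ in an affine
embedding of $C$. Take $f\in J_{2k}$ such that all entries of
$\ell_{2k}(f)$ are positive. Then $f\ge0$ on a neighbourhood
$\{q<\delta\}$ of $P$ in $C(\R)$. So $f+(q/\delta)^{k+1}(1+f^2)$ is
psd, hence equal to some $\sum g_j^2$. Here $g_j(P)=0$, and
$g_j\in J_k$ by \eqref{Order}. Since
$q^{k+1}\in J_k^2\cap J_{2k+1}$, we get
\[
f\in J_k^2\qquad\text{and}\qquad\ell_{2k}(f)=\sum_j\ell_k(g_j)^2,
\]
with squares taken entrywise. Every element of $J_{2k}$ is a
difference of two such $f$, so $J_{2k}\subset J_k^2$. If $\ell_k$ were
not surjective, one coordinate on its image, say $y_1$, would be a
linear function of the others. Then $y_1^2\le c\sum_{i>1}y_i^2$ on the
image, for some constant $c$. Every vector $z=\ell_{2k}(f)$ with
positive entries would thus satisfy $z_1\le c\sum_{i>1}z_i$, contrary
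to the surjectivity of $\ell_{2k}$. This proves the claim.

Descending from a large power of $2$, we find that $\ell_1$ is
surjective and, as $J_1=\fm$, that $J_k=\fm^k$ whenever $k$ is a power
of $2$. In particular $J_2\neq\fm$, so $n\ge1$. Since
$\ell_k(x^k)=\ell_1(x)^k$ for $x\in\fm$, every $\ell_k$ is
surjective. Expansion along the real branches therefore gives
isomorphisms $A/J_k\cong\Lambda_n/t^k\R[[t]]^n$. In the limit over the
powers of $2$, we obtain $\wh\sO_P\cong\Lambda_n$.
\end{proof}

\begin{Prop}\label{NonrealPoints}
A non-real point $P$ of a real component $C_1$ lies on no other
component of $C$.
\end{Prop}

\begin{proof}
Let $I\subset A$ be the ideal of $C_1$. We have to show $I_P=0$, and
by Nakayama's lemma it is enough that every $g\in I$ lies in $I_P^2$.
Let $Y$ be the union of the components on which $g$ is not identically
zero. We may assume $P\in Y$, since otherwise $g=0$ in $A_P$.

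The artinian ring $\R[Y]/(g^2)$ is a product of local rings. Let
$e\in A$ represent the idempotent of the factor at $P$. By
\ref{Basic}, $eg$ is a sum of squares in $\R[Y]/(g^2)$. So for some
$a\in A$, the function $f=eg+ag^2$ restricts to a sum of squares on
$Y$. It vanishes on all other components, so it is psd, and
$f=\sum g_j^2$ in $A$. The $g_j$ vanish on the infinite set $C_1(\R)$
and thus lie in $I$. Hence $eg=f-ag^2\in I^2$, and $e$ is a unit at
$P$.
\end{proof}

\begin{Prop}\label{Genus}
If all points at infinity of $C$ are real, then $X=\ol C$ satisfies
$H^1(X,\sO_X)=0$.
\end{Prop}

\begin{proof}
Consider divisors $D$ supported on non-singular real points of $X$,
with positive coefficients only at infinity. For these,
$L(D)=H^0(X,\sO_X(D))$ is a finite-dimensional subspace of $A$. Call
such a $D$ \emph{admissible} if $H^1(X,\sO_X(D))=0$ and $L(D)$ does
not vanish identically on any component. A large multiple of the sum
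of the points at infinity is admissible, by Serre vanishing. Choose an
admissible $D$ with $\dim L(D)$ minimal.

\emph{The restriction of $L(D)$ to each component is one-dimensional.}
Suppose that $s_1,s_2\in L(D)$ were linearly independent on some
component. Then $s_2/s_1$ takes infinitely many values at its real
points. So there are infinitely many distinct hyperplanes
$L(D-P)\subset L(D)$ with $P\in C(\R)$ non-singular and outside the
support of $D$. Choose one that differs from the kernels of the
restrictions to the finitely many components. These kernels are proper
subspaces, so it is contained in none of them. Moreover, evaluation
at $P$ is surjective in the exact sequence
\[
L(D)\to\R\to H^1(X,\sO_X(D-P))\to0.
\]
Thus $D-P$ is admissible, which contradicts minimality.

Put $\sL=\sO_X(D)$, and choose a section $s$ of $\sL$ that is not
identically zero on any component. Its zero scheme $F$ is finite. On
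each component, every section of $\sL$ is a constant multiple of $s$.
Hence \emph{all sections of $\sL$ vanish at all points of $F$.}

Sections of $\sL^2$ have a well-defined sign at each real point. Since
$H^1(X,\sL)=0$, the exact sequence
\[
0\to\sL\xrightarrow{\ s\ }\sL^2\to\sL^2|_F\to0
\]
provides a section $w$ of $\sL^2$ that is non-zero at all points of
$F$ and positive at the real ones. The open sets
$\{w+\lambda s^2>0\}$ grow with $\lambda\in\R$ and cover the compact
space $X(\R)$, so one of them is all of $X(\R)$. For this $\lambda$,
the function $w+\lambda s^2\in L(2D)\subset A$ is psd. Write
$w+\lambda s^2=\sum g_j^2$ with $g_j\in A$. Applying \eqref{Order} at
infinity and on the support of $D$ gives $g_j\in L(D)$. So the section
$w=\sum g_j^2-\lambda s^2$ vanishes at all points of $F$. By the
choice of $w$, this forces $F=\emptyset$. Hence $\sL\cong\sO_X$, and
$H^1(X,\sO_X)=0$.
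\end{proof}

\begin{Example*}
On a curve $\{y^2=p(x)\}$ with $p$ a monic cubic, one can take for $D$
the point at infinity, $s=1$ and $w=x$. The construction returns the
function $x+\lambda$, which is psd for large $\lambda$ but is not a
sum of squares.
\end{Example*}

\begin{Cor}\label{Tree}
If all points at infinity of $C$ are real, then the components of $C$
are isomorphic to open subsets of $\A^1_\R$, and $C$ has no loops.
\end{Cor}

\begin{proof}
For every subcurve $W$ of $X=\ol C$, the sheaf $\sO_W$ is a quotient
of $\sO_X$. As $\dim X=1$, it follows that $H^1(W,\sO_W)=0$. Let $W$
be a component and $Q\in W$ a point at infinity. The sequence
$0\to\sO_W\to\sO_W(Q)\to\R\to0$ gives a function with a simple pole at
$Q$ that is regular elsewhere. This is a finite morphism
$W\to\P^1_\R$ of degree one, hence an isomorphism, and it sends $Q$ to
$\infty$.

Given a loop $C_1,\dots,C_k$, apply \eqref{MV} to $Y=\ol{C_1}$ and
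$Z=\ol{C_2}\cup\dots\cup\ol{C_k}$. Both are connected, so their
regular functions are real constants. Since $H^1(\sO_{Y\cup Z})=0$,
every function on the finite scheme $Y\cap Z$ is a difference of two
constants. But $Y\cap Z$ has at least two points, a contradiction.
\end{proof}

\section{Sums of squares on curves: Constructions}\label{Sec:Constr}

We first treat $C'$, where two squares are enough.

\begin{Lemma}\label{Forest}
Let $Z$ be an affine curve without loops whose components are open
subsets of $\A^1_\R$ and meet only in ordinary points. Then every psd
$f\in\R[Z]$ is a sum of two squares.
\end{Lemma}

\begin{proof}
On a component with coordinate ring $\R[t,1/p]$, some $p^{2k}f$ is a
psd polynomial in $t$, so $f=a^2+b^2$ there. Attach the components one
at a time, in the order of \ref{Loops}. Each step involves at most one
intersection point $P$, and the old and the new pair $(a(P),b(P))$
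both have length $\sqrt{f(P)}$. After a constant rotation of the new
pair $(a,b)$, the values agree, and the functions glue by \ref{Glue}.
\end{proof}

The remaining components are handled by the following identity.

\begin{Lemma}\label{Identity}
Let $V$ be an affine $\R$-variety with $V(\R)$ compact, and let
$u,c\in\R[V]$ with $0\le u\le1$ on $V(\R)$. There are $n\ge1$ and a
sum of squares $w\in\R[V]$ with
\[
1=(1-u)^{2n}(1+cu)+uw.
\]
\end{Lemma}

\begin{proof}
Choose $n$ with $2n>c$ on $V(\R)$. The identity defines $w$ as a
polynomial in $u$ and $c$. Where $u=0$, we have $w=2n-c>0$. Where
$u>0$, we have $(1-u)^{2n}(1+cu)\le e^{(c-2n)u}<1$, so again $w>0$.
Now apply Thm.~\ref{Schm}.
\end{proof}

\begin{Prop}\label{Compact}
Let $Y$ be an affine curve whose real points are ordinary and each of
whose components has a non-real point at infinity. Let $f\in\R[Y]$ be
psd and not identically zero on any component. Let $T\subset Y(\R)$ be
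finite, and for $P\in T$ let real numbers $\alpha_P,\beta_P$ with
$\alpha_P^2+\beta_P^2=f(P)$ be given. Then $f=f_1^2+\dots+f_r^2$ with
$f_j\in\R[Y]$ such that
\[
\bigl(f_1(P),\dots,f_r(P)\bigr)=(\alpha_P,\beta_P,0,\dots,0)
\quad\text{for all }P\in T.
\]
\end{Prop}

\begin{proof}
Let $B=\R[\wt Y]\subset\R[Y]$, with $\wt Y$ as in \ref{Infinity}.
Choose $h\in B$ that vanishes on the finite set
$T\cup(\wt Y\setminus Y)$, but not identically on any component. After
replacing $h$ by a small multiple of a high power, the function
$u=h^2f$ lies in $B$, vanishes on that set, and satisfies $0\le u\le1$
on $\wt Y(\R)$. Let $S\subset\wt Y$ be the finite set of all zeros of
$u$, real or not.

At each $P\in S$ we can write $f=a_P^2+b_P^2$, in $\wh\sO_P$ if
$P\in Y$ and in $\R((t))$ if $P$ is at infinity. For non-real $P$ this
is \ref{Basic}. For real $P$, the function $f$ is even a square
$\rho^2$. Indeed, its expansion along each branch is a square, and for
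$P\in Y$ the roots with constant term $\sqrt{f(P)}$ form an element of
$\wh\sO_P$ by \ref{Glue}. We take
$(a_P,b_P)=(\rho\cos\theta,\rho\sin\theta)$, where for $P\in T$ the
angle is chosen to give the value $(\alpha_P,\beta_P)$ at $P$.

Let $E$ be an effective divisor supported on $\wt Y\setminus Y$ that
bounds the poles of all $a_P,b_P$. Since $\wt Y$ is affine, the
Chinese remainder theorem for the $B$-module
$H^0(\wt Y,\sO(E))\subset\R[Y]$ gives $a,b\in\R[Y]$ that agree with
$a_P,b_P$ to any prescribed order at all $P\in S$. If this order is
high enough, then
\[
c=\frac{a^2+b^2-f}{uf}
\]
is regular at every $P\in S$, because $uf$ is not a zero divisor and
so $uf\sO_P$ contains a power of the maximal ideal. Outside $S$, both
$u$ and $f$ are units. Hence $c\in B$ and $a^2+b^2=(1+cu)f$.

Apply Lemma~\ref{Identity} on $\wt Y$, write $w=\sum w_j^2$, and
multiply by $f$:
\[
f=\bigl((1-u)^na\bigr)^2+\bigl((1-u)^nb\bigr)^2+\sum_j(w_jhf)^2.
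\]
As $u$ and $h$ vanish on $T$, the values on $T$ are the required ones.
\end{proof}

\begin{Thm}\label{Main}
An affine curve $C$ over $\R$ has psd$=$sos in $\R[C]$ if and only if
it satisfies conditions {\rm(1)--(4)} of the introduction.
\end{Thm}

\begin{proof}
Assume psd$=$sos. Then (1) and (2) hold by Prop.~\ref{RealPoints} and
Prop.~\ref{NonrealPoints}. So $C'$ meets the union $C''$ of the other
components in ordinary points only. Given a psd $f\in\R[C']$, choose
$g\in\R[C'']$ with $g(P)=\sqrt{f(P)}$ at these points. By \ref{Glue},
$f$ and $g^2$ glue to a psd function on $C$, which is a sum of
squares. Thus psd$=$sos in $\R[C']$, and Cor.~\ref{Tree}, applied to
$C'$, gives (3) and (4).

Conversely, assume (1)--(4). By (1) and \ref{Glue}, the union of the
non-real components has no real points. It is therefore disjoint from
the real components by (2), and every function on it is a sum of
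squares by Thm.~\ref{Schm}. We may discard it, so that all
intersection points of $C$ are real, hence ordinary.

Let $f\in\R[C]$ be psd. Let $Z$ be the union of $C'$ and of the
components on which $f$ is identically zero, and let $Y$ be the union
of the remaining components. Lemma~\ref{Forest} gives
$f|_{C'}=\alpha^2+\beta^2$. As $\alpha$ and $\beta$ vanish at the real
zeros of $f$ on $C'$, they extend by zero to $Z$, and
$f|_Z=\alpha^2+\beta^2$. Apply Prop.~\ref{Compact} to $f|_Y$, with
$T=Y\cap Z$ and the values $\alpha(P),\beta(P)$. By \ref{Glue}, the
resulting tuple $(f_1,\dots,f_r)$ on $Y$ glues with
$(\alpha,\beta,0,\dots,0)$ on $Z$. This writes $f$ as a sum of squares
in $\R[C]$.
\end{proof}

\end{document}
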